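\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\vr}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\pa}{\partial}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
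\DeclareMathOperator{\sgn}{sgn}

\title{Solitary waves of the Dirac-Klein-Gordon system\\ in the whole spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Yukawa-coupled Dirac-Klein-Gordon system in three space dimensions has a solitary wave of least action at every frequency in the spectral gap $(-a,a)$ of the free Dirac operator, for any coupling constant and any meson mass. In the absence of a self-coupling, solutions were known only for frequencies in $(0,a)$. The subcritical Soler model is shown to have solutions on the negative half of the gap as well. At frequency zero we obtain static solutions. None of them is axially symmetric, and they minimize the soliton bag energy at every large charge. The proof is variational and rests on an even scalar potential that drives eigenvalues of one parity across the gap.
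\end{abstract}

\section{Introduction and main results}

This paper is concerned with solitary waves of the Dirac-Klein-Gordon system
\begin{equation}\label{time}
\left\{
\begin{aligned}
&i\pa_t\psi=-i\al\cdot\nabla\psi+a\bt\psi-\lm\phi\bt\psi-\nabla F(\psi),\\
&\pa_t^2\phi-\Delta\phi+M^2\phi=\lm\, s(\psi)
\end{aligned}\right.
\end{equation}
on $\R\times\R^3$, in units $\hbar=c=1$. The unknowns are a spinor $\psi\in\C^4$ and a meson field $\phi\in\R$, with masses $a>0$ and $M\ge0$. We write $u\cdot v$ for the Hermitian product and $s(u)=\bt u\cdot u$ for the scalar density. In terms of the Pauli matrices $\sigma_k$,
\[
\bt=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\al_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\ga=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.
\]
The system describes fermions bound by the Yukawa force and underlies the soliton bag model of Friedberg and Lee \cite{FL}. For the Cauchy problem we refer to \cite{CG,CH}.

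A solitary wave is a localized solution $\psi=e^{-i\om t}u(x)$, $\phi=V(x)$. With $D=-i\al\cdot\nabla$ and $H_0=D+a\bt$, it solves
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&H_0u-\om u-\lm V\bt u=\nabla F(u),\\
&-\Delta V+M^2V=\lm\,s(u).
\end{aligned}\right.
\end{equation}
The natural range for $\om$ is the gap $(-a,a)$ in the spectrum of $H_0$. We assume throughout:
\begin{itemize}
\item[$(F)$] $F(u)=\frac\kappa p|s(u)|^{p/2}+\frac\nu p|u|^p$, where $2<p<3$, $\lm,\kappa,\nu\ge0$ and $\lm+\kappa>0$.
\end{itemize}
The case $\kappa=\nu=0$ is the Dirac-Klein-Gordon system proper, and $\lm=\nu=0$ is the Soler model. A \emph{ground state} is a solution with $u\ne0$ whose action \eqref{Phi} is least among all such solutions.

For the Dirac-Klein-Gordon system, Esteban, Georgiev and S\'er\'e \cite{EGS} found infinitely many spherically symmetric solutions for each $\om\in(0,a)$. The results on the Soler model \cite{CV,ES,ELS} have the same range, and so does the recent numerical study \cite{CRR}. Ding and Xu \cite{DX} constructed ground states on the whole gap, and proved semi-classical concentration for small $\lm$, but they need a coercive self-coupling such as the term $\nu|u|^p$ with $\nu>0$. (Their $\om$ corresponds to our $-\om$.) To our knowledge it has remained open whether \eqref{sys} has any solution with $\om\le0$ when $\nu=0$. Our first result settles this for negative frequencies.

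\begin{Thm}\label{T1}
Assume $(F)$.
\begin{enumerate}
\item For every $\om\in(-a,a)\setminus\{0\}$, system \eqref{sys} has a ground state. The spinor $u$ belongs to $H^1$, is continuous and decays exponentially.
\item For every $\om_0\in(0,a)$, the action of these ground states is bounded on $0<|\om|\le\om_0$ by a constant independent of $\nu\ge0$.
\end{enumerate}
\end{Thm}

The map $u\mapsto i\bt\ga u$ reverses the signs of $\om$, of $\nabla F$ and of the source term in \eqref{sys}. So Theorem \ref{T1} also says that the \emph{repulsive} Yukawa system and the \emph{defocusing} Soler model have solitary waves at every frequency in $(0,a)$.

The second result concerns the frequency zero. For real $S$ put
\[
H_S=H_0-S\bt,\qquad \Lambda(S)=\inf_{|u|_2=1}|H_Su|_2 ,
\]
and define the soliton bag energy at charge $Q$ by
\begin{equation}\label{bag}
\mathcal E(Q)=\inf_V\Big\{Q\Lambda(V)+\frac12\int|\nabla V|^2+M^2V^2\Big\}.
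\end{equation}
When $F=0$, multiplying $(u,V)$ by $\lm$ reduces any coupling $\lm>0$ to $\lm=1$.

\begin{Thm}\label{T2}
Let $F=0$ and $\lm=1$.
\begin{enumerate}
\item System \eqref{sys} has a ground state with $\om=0$. Hence it has one for every $\om\in(-a,a)$.
\item If $u\neq0$ and $\om=0$, the meson field $V$ is not axially symmetric about any line. The same is true of all ground states with $|\om|$ small.
\item For all large $Q$, $\mathcal E(Q)$ is independent of $Q$. It is attained by the meson field of a ground state with $\om=0$ and $|u|_2^2=Q$.
\end{enumerate}
\end{Thm}

Problem \eqref{bag} was studied by Le Treust \cite{LT}, who derived the field equation for minimizers under the condition $\Lambda(V)>0$. Part 3 shows that this condition fails at large charge. Gontier and Van Den Bosch \cite{GV} recently treated the related Keller problem for scalar potentials. They obtain Soler solutions for $\om\in(0,a)$ without any ansatz, and observe that optimal potentials need not be radial, a phenomenon tied to zero modes of $H_S$. We do not claim as new the existence of such zero modes, or this mechanism for the loss of symmetry at small positive frequency. The new content is the existence of solutions for $\om\le0$. Our results do not cover the cubic Soler model ($p=4$), the Soler model at $\om=0$, or the thresholds $\om=\pm a$.

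There is a structural reason for the restriction $\om>0$ in earlier work. Every $e$ in the positive spectral subspace $E^+$ of $H_0$ has a charge conjugate $\cC e$ in the negative subspace $E^-$. The Majorana spinor $u=e+\cC e$ satisfies $s(u)\equiv0$ and $(H_0u,u)_2=0$. If $\nu=0$ and $\om<0$, the action is thus unbounded above on every half-space $E^-\op\R^+e$, and the linking scheme of \cite{ES,EGS,DX} has no finite level.

We use instead the negative subspace of $H_S-\om$ for a suitable $S$. The eigenvalues of $H_S$ come in opposite pairs. When $S$ is even, the two members of a pair have opposite parities and may pass through each other, as in the band inversions of topological insulators \cite{FK}. We first produce such a crossing with the help of an axial potential $W\ga$, using four resonant balls; zero modes of this type go back to \cite{LY}. We then generate $W\ga$ from a rapidly oscillating scalar potential. Effective potentials of second order are familiar in homogenization \cite{DVW}. Here the effect appears only at fourth order and requires a chiral set of wave vectors.

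At $\om=0$ there is a further difficulty, since the charge of the solutions might diverge as $\om\downarrow0$. We show that this would produce a zero mode with vanishing stress tensor, the obstruction that also appears in the perturbation theory of harmonic spinors \cite{Ma}. A Gauss equation and the maximum principle rule out such a mode.

Section \ref{S2} sets up the variational framework. Section \ref{S3} contains the construction of $S$, the linking argument and two results on zero modes. The theorems are proved in Section \ref{S4}.

\section{The variational framework}\label{S2}

\subsection{The functional setting and notations}

We denote by $|\cdot|_q$ the $L^q$-norm and by $(\cdot,\cdot)_2$ the $L^2$-product. For $|\om|<a$, the space $E=H^{1/2}(\R^3,\C^4)$ carries the norm $\|u\|=\big||H_0-\om|^{1/2}u\big|_2$ and the spectral splitting $E=E^+\oplus E^-$. Let $Y\subset L^6$ be the completion of $C_c^\infty(\R^3,\R)$ for
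\[
\|V\|_Y^2=\int|\nabla V|^2+M^2V^2,
\]
with inner product $\langle\cdot,\cdot\rangle_Y$. For $u\in E$ we have $s(u)\in L^{6/5}$, so the second equation in \eqref{sys} has a unique solution $V_u\in Y$. The solutions of \eqref{sys} are the critical points of the $C^1$ functional
\begin{equation}\label{Phi}
\Phi(u)=\frac12\big(\|u^+\|^2-\|u^-\|^2\big)-\frac14\|V_u\|_Y^2-\int F(u).
\end{equation}
At a critical point, $\Phi(u)=\frac14\|V_u\|^2_Y+\frac{p-2}2\int F(u)$. Put $r=p/(p-2)>3$. Then
\begin{equation}\label{P}
\nabla F(u)=P(u)u,\qquad P(u)=\kappa|s(u)|^{\frac p2-1}\sgn (s(u))\,\bt+\nu|u|^{p-2},\qquad |P(u)|^r\le CF(u),
\end{equation}
with $C$ uniform for bounded $\kappa$ and $\nu$.

The matrix $\ga$ commutes with the $\al_k$ and anticommutes with $\bt$, and $\al_1\al_2\al_3=i\ga$. We set $\Sigma_k=\ga\al_k=\diag(\sigma_k,\sigma_k)$. The Hermitian involution $\Ga=i\bt\ga$ anticommutes with $\al_k$, $\bt$ and $\ga$. The antilinear map $\cJ(z_1,z_2)=(\bar z_2,-\bar z_1)$ on $\C^2$ anticommutes with the $\sigma_k$, and charge conjugation is $\cC(f,g)=\Ga(\cJ f,\cJ g)$. Both $\Ga$ and $\cC$ anticommute with every $H_S$.

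Finally, we fix a radial $\zeta_0\in C_c^\infty(\R^3,[0,1])$ equal to $1$ near the origin.

\subsection{Technical results}

\begin{Lem}\label{reg}
Let $P\in L^6+L^r$ be a Hermitian matrix potential. Then $H_0-P$ is self-adjoint on $H^1$ and its spectrum in $(-a,a)$ is discrete. If $u\in E$ solves $(H_0-P)u=\om u$ with $|\om|<a$, then $u\in H^1$, and $u$ is continuous and decays exponentially. If $P=V\bt$ with $V\in Y$, then also $u\in W^{1,6}\cap H^2$.
\end{Lem}

\begin{proof}
These facts are standard (cf.\ \cite{Th,ES}). Since $r>3$, multiplication by $P$ is compact from $H^1$ to $L^2$ and from $E$ to $E^*$. For large $\tau$ the operator $H_0-P-i\tau$ is invertible in both settings, so $u\in H^1$. As $\om$ is an isolated eigenvalue, the Combes-Thomas argument gives $e^{\delta\langle x\rangle}u\in H^1$ for some $\delta>0$. Iteration with $(H_0-\om)^{-1}:L^q\to W^{1,q}$ shows that this function is bounded and continuous. In the last case $Vu\in L^6$, so $u\in W^{1,6}$, and then $\nabla(Vu)\in L^2$.
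\end{proof}

\begin{Lem}\label{virial}
Let $S\in L^6+L^r$ be real, $u\in H^1$ and $H_Su=\om u$ with $\om\neq0$. If $s(u)\equiv0$, then $u=0$.
\end{Lem}

\begin{proof}
Let $X=\zeta_0(x/R)x$. Integration by parts gives, as $R\to\infty$,
\[
2\Re(Du,X\cdot\nabla u)_2=\Re\int\big(-i\al_k\pa_ju\,\pa_kX_j-\operatorname{div}X\,Du\big)\cdot u\longrightarrow-2(Du,u)_2 .
\]
Since $2\Re(\bt u\cdot\pa_ju)=\pa_js(u)=0$, the left side equals $2\om\Re(u,X\cdot\nabla u)_2$, which tends to $-3\om|u|_2^2$. The equation also gives $(Du,u)_2=\om|u|_2^2$. Hence $\om|u|_2^2=0$.
\end{proof}

\begin{Lem}\label{nonvan}
Let $\om_n\to\om\in(-a,a)$, $0\le h_n\le1$ and $\|w_n\|_{H^1}=1$. Suppose that
\[
(H_0-\om_n)w_n=h_n(A_n+B_n)w_n
\]
with $A_n$ bounded in $L^6$ and $B_n$ bounded in $L^r$. Then, along a subsequence, there are unit cubes $Q_n$ with centres $y_n$ such that $w_n(\cdot+y_n)\wto w\ne0$ in $H^1$ and $\inf_n\sup_{Q_n}h_n>0$.
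\end{Lem}

\begin{proof}
By H\"older's inequality $|h_nw_n|_q\ge c>0$ for $q=3$ or for $q=2r/(r-2)\in(2,6)$. As in \cite{Li}, summing the Sobolev inequality over unit cubes $Q$ gives
\[
|h_nw_n|_q^q\le C\sup_Q|h_nw_n|_{L^q(Q)}^{q-2}\,\|w_n\|_{H^1}^2 .
\]
Choose $Q_n$ nearly attaining the supremum and apply Rellich's theorem.
\end{proof}

We shall use the spectral flow $\sfl(L_t)\in\mathbb Z$ of a norm-continuous path of bounded self-adjoint Fredholm operators with invertible ends \cite{Ph,FPR}. It is oriented so that in finite dimensions it is the increase of the Morse index $\ind$ along the path. It has the following properties.
\begin{itemize}
\item[$(S_1)$] It vanishes on invertible paths, is additive under concatenation and direct sums, and changes sign with $L_t$.
\item[$(S_2)$] It is invariant under homotopies that keep the ends invertible, and under $L_t\mapsto T_t^*L_tT_t$ for continuous invertible $T_t$.
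\end{itemize}
Two consequences will be needed.
\begin{itemize}
\item[$(S_3)$] If $L_t=\big(\begin{smallmatrix}A_t&B_t\\B_t^*&C_t\end{smallmatrix}\big)$ and $C_t$ is always invertible, then $L_t$ and its Schur complement $A_t-B_tC_t^{-1}B_t^*$ are invertible for the same $t$ and have the same flow.
\item[$(S_4)$] Let $J$ be a self-adjoint involution, $K$ compact and self-adjoint, and $J+K$ invertible. Let $E_n$ be increasing finite-dimensional $J$-invariant subspaces with dense union. For large $n$, the flow of $J+tK$, $0\le t\le1$, equals $\ind((J+K)|_{E_n})-\ind(J|_{E_n})$.
\end{itemize}
Indeed, $(S_3)$ follows by block diagonalization, and $(S_4)$ by replacing $K$ with its compressions to $E_n$, which converge to $K$ in norm.

For $\vs=\pm1$ let
\[
E_\vs=\{u\in E:\ \bt u(-x)=\vs u(x)\}.
\]
Call $U=-S\bt+W\ga$ \emph{admissible} if $S,W\in L^6$ are real, $S$ is even and $W$ is odd. Then $H_0-\om+U$ respects parity and defines a bounded Fredholm form on $E_\vs$. When this form is invertible, we let $N_\vs(U,\om)$ be the flow of $H_0-\om+tU$, $0\le t\le1$, on $E_\vs$. By $(S_2)$, any other path of admissible potentials from $0$ to $U$ gives the same number, and $N_\vs$ is locally constant in $(U,\om)$. Conjugation by $\Ga$ gives
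\begin{equation}\label{flip}
N_{-\vs}(U,-\om)=-N_\vs(U,\om).
\end{equation}

\section{Preliminary results}\label{S3}

The key to both theorems is the following statement. It is proved in the next two subsections.

\begin{Prop}\label{key}
For every $\om_0\in(0,a)$ there are $\vs\in\{\pm1\}$ and an even $S_*\in C_c^\infty(\R^3,\R)$ such that $N_\vs(-S_*\bt,\om)$ is defined and positive for all $|\om|\le\om_0$.
\end{Prop}

\subsection{Crossing the gap with an axial potential}

\begin{Lem}\label{four}
There are $\vs$ and a bounded admissible $U$ of compact support such that $N_\vs(U,\om)$ is defined and positive for all $|\om|<a$.
\end{Lem}

\begin{proof}
By dilation it suffices to prove this for one small value of $a$.

\emph{Step 1: one ball.} The operator $D^{-1}$ is convolution with $G(x)=i\al\cdot x/(4\pi|x|^3)$. Its compression $k$ to $L^2(B,\C^4)$, where $B$ is the unit ball, is compact. The kernel $\mathcal K$ of $k-\pi^{-1}\ga$ consists of the restrictions to $B$ of the $H^1$ solutions of $-i\Sigma\cdot\nabla\chi=\pi1_B\chi$.

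Write $\hat x=x/|x|$, and let $\Omega$ be a spinor harmonic of orbital momentum $l\geq0$ and total momentum $l+\frac12$. In this partial wave the regular solution in $B$ is
\[
j_l(\pi|x|)\Omega+ij_{l+1}(\pi|x|)\,\sigma\cdot\hat x\,\Omega,
\]
where $j_l$ is the spherical Bessel function. The decaying solution outside $B$ is $|x|^{-l-2}\sigma\cdot\hat x\,\Omega$. They can be matched exactly when $j_l(\pi)=0$, that is, when $l=0$. Hence
\[
\mathcal K=\{\Xi\xi:\xi\in\C^4\},\qquad \Xi=j_0(\pi|x|)+ij_1(\pi|x|)\,\Sigma\cdot\hat x .
\]
The matrix $\Xi$ commutes with $\bt$, and $\int_B\Xi=\iota_1I$, $\int_B\Xi^*\Xi=\iota_2I$ with $\iota_1,\iota_2>0$.

\emph{Step 2: four balls.} Put
\[
x_1=(3,0,0),\quad x_2=(0,4,0),\quad c_1=80,\quad c_2=-32,\quad \theta=\frac{\iota_1^2}{4000\pi\iota_2}.
\]
For large $\ell$ let $\mathcal B$ be the union of the four balls $B\pm\ell x_j$. For $|t|\le1$ define $U_t=0$ outside $\mathcal B$ and
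\[
U_t^{-1}=\mp\pi^{-1}\ga+t\ell^{-2}\theta c_j\bt\qquad\text{on } B\pm\ell x_j .
\]
The right side has a positive scalar square, so $U_t$ is well defined and admissible.

Consider $L_t=U_t^{-1}+1_{\mathcal B}D^{-1}1_{\mathcal B}$ on the functions in $L^2(\mathcal B)$ of parity $+1$. Such a function is determined by $f_j(y)=u(\ell x_j+y)$, $y\in B$, $j=1,2$. With the convention $G(0)=0$,
\[
(L_tf)_j=(k-\pi^{-1}\ga)f_j+\ell^{-2}\Big[t\theta c_j\bt f_j+\sum_{l=1}^2\big(G(x_j-x_l)+G(x_j+x_l)\bt\big)\int_Bf_l\Big]+O(\ell^{-3})
\]
in operator norm. The block of $L_t$ on $(\mathcal K^2)^\perp$ is invertible for large $\ell$. Separate the upper and lower components of the spinors $\xi_1,\xi_2$. The Schur complement on $\mathcal K^2$ is then a positive multiple of
\[
\begin{pmatrix}tC&A\\A^*&-tC\end{pmatrix}+O(\ell^{-1}),
\]
where $C=\diag(c_1,c_2)$ and
\[
A_{jl}=1000\,i\sigma\cdot\Big(\frac{x_j-x_l}{|x_j-x_l|^3}-\frac{x_j+x_l}{|x_j+x_l|^3}\Big),
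\]
the first fraction being omitted for $j=l$. Explicitly,
\[
A=A_0\,\diag(-i\sigma_1,-i\sigma_2),\qquad A_0=\begin{pmatrix}250/9&64\\48&125/8\end{pmatrix}.
\]
The unitary factor commutes with $C$ and can be removed. So at $t=\pm1$ the leading matrix is congruent to two copies of $tC\oplus\big(-t(C+A_0^TC^{-1}A_0)\big)$. Now
\[
C+A_0^TC^{-1}A_0=\begin{pmatrix}17.64\ldots&-1.21\ldots\\-1.21\ldots&11.57\ldots\end{pmatrix}
\]
is positive definite, while $C$ has index $1$. The Morse index is therefore $2$ at $t=-1$ and $6$ at $t=1$. We fix $\ell$ so large that $L_{\pm1}$ are invertible and $\sfl(L_t)=4$.

\emph{Step 3: the mass.} With $\varkappa=\sqrt{a^2-\om^2}$, the kernel of $(H_0-\om)^{-1}$ is
\[
\frac{e^{-\varkappa|x|}}{4\pi|x|}\Big(a\bt+\om+(1+\varkappa|x|)\frac{i\al\cdot x}{|x|^2}\Big)=G(x)+O\Big(\frac a{|x|}\Big).
\]
Let $Z:E\to L^2(\mathcal B)$ be the restriction. For small $a$ and all $|\om|<a$, the path $U_t^{-1}+Z(H_0-\om)^{-1}Z^*$ thus has invertible ends and flow $4$ in parity $+1$. Apply $(S_3)$ to each diagonal block of
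\[
\begin{pmatrix}H_0-\om&Z^*\\Z&-U_t^{-1}\end{pmatrix}.
\]
It follows that $H_0-\om+U_{\pm1}$ are invertible on $E_+$ and that
\[
N_+(U_1,\om)-N_+(U_{-1},\om)=-4 .
\]
Both numbers are independent of $\om\in(-a,a)$, and one of them is nonzero. By \eqref{flip} it is positive for one choice of the parity.
\end{proof}

\subsection{Replacing the axial potential by a scalar one}

\begin{proof}[Proof of Proposition \ref{key}]
Let $U=-S\bt+W\ga$ and $\vs$ be given by Lemma \ref{four}. After a small change of $W$ in $L^6$, which does not affect $N_\vs$ on $[-\om_0,\om_0]$, we may assume
\[
W=\tfrac29\,b^3\,\tilde b ,
\]
where $b$ is real and even, $\tilde b$ is real and odd, and both have Fourier transforms in $C_c^\infty$. (Choose $\frac29\tilde b$ close to $W$, and then $b(x)=b_0(\delta x)$ with $b_0(0)=1$ and $\delta$ small.) Let
\[
k_1=(1,0,0),\quad k_2=(0,1,0),\quad k_3=(1,0,1),\quad k_4=(-2,-1,-1).
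\]
The only integer relations among these vectors are the multiples of $k_1+k_2+k_3+k_4=0$. Put $b_{\pm k_j}=b$ for $j\le3$ and $b_{\pm k_4}=\pm i\tilde b$, and define
\[
S_\vr=\vr^{-3/4}\sum_{q\in\{\pm k_j\}}b_q(x)e^{iq\cdot x/\vr},\qquad X_t=-(tS+t^{1/4}S_\vr)\bt,\quad 0\le t\le1 .
\]
The function $S_\vr$ is real and even. All estimates below are uniform in $t$ and in $|\om|\le\om_0$.

Let $\Pi$ be the Fourier projection onto $|\xi|\le1/(4\vr)$, and let $\cR=(H_0-\om)^{-1}(1-\Pi)$. The symbol of $\cR$ is $O(\vr)$, while $|X_t|_\infty=O(\vr^{-3/4})$. So the block of $H_0-\om+X_t$ on the range of $1-\Pi$ is invertible, and the Schur complement is
\begin{equation}\label{schur}
\Pi(H_0-\om)\Pi+\sum_{n\ge1}(-1)^{n-1}\Pi X_t(\cR X_t)^{n-1}\Pi .
\end{equation}
We claim that, as a map from $E$ to $E^*$, this equals
\begin{equation}\label{claim}
\Pi(H_0-\om+tU)\Pi+O(\vr^{1/4}).
\end{equation}

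The terms with $n\ge5$ add up to $O(\vr^{1/4})$ on $L^2$. So do the terms with $2\le n\le4$ that contain a factor $S$. The term with $n=1$ contributes $-t\Pi S\bt\Pi$. What remains is, for each $n\le4$, a sum over $(q_1,\dots,q_n)$ of
\[
-t^{n/4}\vr^{-3n/4}\,\Pi\,e^{im_n\cdot x/\vr}\,b_{q_n}\bt\,\cR_{m_{n-1}}\,b_{q_{n-1}}\bt\cdots\cR_{m_1}\,b_{q_1}\bt\,\Pi .
\]
Here $m_j=q_1+\dots+q_j$, and $\cR_m$ has the symbol $\cR(\xi+m/\vr)$. The $b_q$ shift frequencies by a bounded amount, so for small $\vr$ this vanishes unless $m_n=0$. In particular $n=1$ and $n=3$ give nothing.

Put $d(m)=\al\cdot m/|m|^2$ and $d(0)=0$. For each integer vector $m$ we have, for all $\xi\in\R^3$,
\[
\cR(\xi+m/\vr)=\vr\,d(m)+O(\vr^2\langle\xi\rangle).
\]
For $|\xi|\le1/(4\vr)$ this follows from the resolvent identity if $m\ne0$, and is trivial if $m=0$. For larger $\xi$, both $\cR(\xi+m/\vr)$ and $\vr d(m)$ are $O(\vr)$. Multiplication by $b_q$ is bounded on $E$ and on $E^*$. Hence replacing every $\cR_m$ by $\vr d(m)$ costs $O(\vr^{n/4})$ as a map from $E$ to $E^*$.

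After this replacement, the term with $n=2$ is a multiple of $\sum_q|b_q|^2\bt d(q)\bt=0$. The term with $n=4$ is the compression of
\[
-t\sum_{m_4=0}b_{q_1}b_{q_2}b_{q_3}b_{q_4}\,d(m_3)d(m_2)d(m_1).
\]
Reversing the order of the $q_j$ turns $d(m_3)d(m_2)d(m_1)$ into $-d(m_1)d(m_2)d(m_3)$. We average the two expressions and use
\[
(\al\cdot x)(\al\cdot y)(\al\cdot z)-(\al\cdot z)(\al\cdot y)(\al\cdot x)=2i\det(x,y,z)\,\ga .
\]
Quadruples made of two opposite pairs are coplanar and drop out. The others are the permutations of $\pm(k_1,k_2,k_3,k_4)$, and the two signs contribute equally. Since $\det(k_{\tau1},k_{\tau2},k_{\tau3})=\sgn\tau$ for every permutation $\tau$, we obtain
\[
-2t\,b^3\tilde b\,\ga\sum_{\tau}\frac{\sgn\tau}{|k_{\tau1}|^2\,|k_{\tau1}+k_{\tau2}|^2\,|k_{\tau4}|^2}.
\]
Let $y_j=|k_j|^{-2}$, so that $y=(1,1,\frac12,\frac16)$. Grouping the permutations according to the pair $\{\tau1,\tau2\}$, the sum becomes
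\[
2\sum_{(i,j,l)}\frac{(y_i-y_j)(y_4-y_l)}{|k_i+k_j|^2}=2\Big(0-\frac5{36}+\frac1{12}\Big)=-\frac19,
\]
where $(i,j,l)$ runs over the cyclic permutations of $(1,2,3)$. So the term with $n=4$ is $tW\ga$, and \eqref{claim} is proved.

The Schur complement of $H_0-\om+tU$ also has the form \eqref{claim}. At $t=1$ its inverse on $\Pi E_\vs$ is the compression of $(H_0-\om+U)^{-1}$, which is bounded uniformly in $\vr$ and $\om$. At $t=0$ the two Schur complements coincide. Both are compact perturbations of $\Pi(H_0-\om)\Pi$. For small $\vr$, the linear homotopy between the two paths therefore keeps the ends invertible, and $(S_2)$, $(S_3)$ give
\[
N_\vs(X_1,\om)=N_\vs(U,\om)>0\qquad\text{for }|\om|\le\om_0 .
\]
It remains to approximate $S+S_\vr$ in $L^6$ by an even function $S_*\in C_c^\infty$.
\end{proof}

\subsection{A modification for the nonlinear terms}

To gain compactness we localize the nonlinear terms. Let $\zeta=\zeta_0(\cdot/R)$, and let $V_{\zeta,u}\in Y$ solve $(-\Delta+M^2)V=\lm\zeta s(u)$. Set
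\begin{align*}
\Phi_\zeta(u)&=\frac12\big(\|u^+\|^2-\|u^-\|^2\big)-\frac14\|V_{\zeta,u}\|_Y^2-\int\zeta^{p-2}F(u),\\
\cA_\zeta(u)&=\Phi_\zeta(u)-\frac12\Phi_\zeta'(u)u=\frac14\|V_{\zeta,u}\|_Y^2+\frac{p-2}2\int\zeta^{p-2}F(u).
\end{align*}
We use the same notation for $\zeta\equiv1$. The critical points of $\Phi_\zeta$ solve
\begin{equation}\label{cut}
(H_0-\om)u=\lm\zeta V_{\zeta,u}\bt u+\zeta^{p-2}P(u)u .
\end{equation}
The powers of $\zeta$ are chosen so that, if $\zeta$ is a positive constant, then $(\zeta u,\zeta V_{\zeta,u})$ solves \eqref{sys} and has action $\zeta^2\cA_\zeta(u)$.

\begin{Lem}\label{link}
Let $|\om|\le\om_0<a$ and $\nu>0$. For all large $R$, $\Phi_\zeta$ has a critical point $u\ne0$ with $\cA_\zeta(u)\le C_*$. The constant $C_*$ does not depend on $\om$, $\nu$ or $R$.
\end{Lem}

\begin{proof}
Take $\vs$ and $S_*$ from Proposition \ref{key}, and $R$ so large that $\zeta=1$ on the support of $S_*$. If $\lm>0$, then
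\[
\frac14\|V_{\zeta,u}\|_Y^2\ge\frac1{2\lm}\langle V_{\zeta,u},S_*\rangle_Y-\frac{\|S_*\|_Y^2}{4\lm^2}=\frac12\int S_*s(u)-\frac{\|S_*\|_Y^2}{4\lm^2}.
\]
If $\kappa>0$, Young's inequality gives $F(u)\ge\frac12S_*s(u)-C|S_*|^r$. In either case
\begin{equation}\label{upper}
\Phi_\zeta(u)\le\frac12\big((H_{S_*}-\om)u,u\big)_2+C_* .
\end{equation}
The nonlinear terms are superquadratic, so there are $\rho,\tau>0$ with $\Phi_\zeta\ge\tau$ on $\{u\in E^+:\|u\|=\rho\}$.

Choose increasing finite-dimensional spaces $E_n=E_n^+\oplus E_n^-$, with $E_n^\pm\subset E^\pm\cap E_\vs$, whose union is dense in $E_\vs$. By $(S_4)$, for large $n$ the form in \eqref{upper} is negative definite on a subspace $Z_n\subset E_n$ with
\[
\dim Z_n>\dim E_n^- .
\]

Suppose $u\in E_n$, $\Phi_\zeta(u)\le C_*+1$ and $\|(\Phi_\zeta|_{E_n})'(u)\|\le1$. Then $\cA:=\cA_\zeta(u)\le C(1+\|u\|)$. As $\nu>0$, we have $|\zeta u|_p^p\le\int\zeta^{p-2}|u|^p\le C\cA$. Test the derivative with $u^+-u^-$ and apply H\"older's inequality, with $\frac16+\frac1p+\frac1q=1$ in the Yukawa term. Since $q\in(2,3)$, this gives
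\[
\|u\|^2\le C\big(1+\cA^{\frac12+\frac1p}+\cA^{1-\frac1p}\big)\|u\| .
\]
Both exponents are less than $1$. Hence $\|u\|\le C$ with $C$ independent of $n$. In particular $\Phi_\zeta|_{E_n}$ satisfies the Palais-Smale condition at levels up to $C_*$.

We claim that $\Phi_\zeta|_{E_n}$ has a critical value in $[\tau,C_*]$. This is the usual argument for even functionals \cite{BBF}. If there were none, the deformation lemma would give a continuous odd map $\eta:E_n\to E_n$ that is the identity on $\{\Phi_\zeta\le0\}$ and sends $\{\Phi_\zeta\le C_*\}$ into $\{\Phi_\zeta<\tau\}$. By \eqref{upper},
\[
O=\{u\in Z_n:\|\eta(u)\|<\rho\}
\]
is a bounded symmetric neighbourhood of $0$ in $Z_n$. The Borsuk-Ulam theorem yields $u\in\pa O$ with $\eta(u)^-=0$. Then $\Phi_\zeta(\eta(u))\ge\tau$ although $\Phi_\zeta(u)\le C_*$, a contradiction.

The resulting critical points $u_n$ are bounded, so a subsequence converges to some $u$ weakly in $E$ and strongly in $L^q_{loc}$ for $q<3$. Since $\zeta$ has compact support, $\cA_\zeta(u)=\lim\cA_\zeta(u_n)\in[\tau,C_*]$, and $\Phi_\zeta'(u)$ vanishes on $E_\vs$. By parity invariance it vanishes on $E$.
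\end{proof}

\subsection{Some auxiliary results}

We record two facts on zero modes. The stress tensor of a spinor $w$ is
\[
T_{jk}=\Re(-i\al_j\pa_kw\cdot w).
\]

\begin{Lem}\label{rigid}
Let $V\in Y$, $w\in H^1$ and $H_Vw=0$. Suppose that $s(w)\equiv0$, that $T_{jk}+T_{kj}\equiv0$ for all $j,k$, and that $w$ is orthogonal in $L^2$ to $\Ga w$ and $\cC w$. Then $w=0$.
\end{Lem}

\begin{proof}
Write $w=(f,g)$ and $\mu=a-V$. Let $X$ be the $2\times2$ matrix with columns $\chi=f+ig$ and $\chi'=\cJ(f-ig)$. Then $\sigma\cdot\nabla X=\mu X$. The orthogonality assumptions say that
\begin{equation}\label{orth}
|\chi|_2=|\chi'|_2,\qquad(\chi,\chi')_2=0 .
\end{equation}
Put $\rho=\ga w\cdot w$, a real function. From $\det(\xi,\cJ\eta)=-\eta^*\xi$ one finds
\begin{equation}\label{bil}
\det X=-s(w)-i\rho=-i\rho,\qquad 2T_{jk}=\Re\tr(\sigma_j\pa_kX\adj X).
\end{equation}
By Lemma \ref{reg}, $X\in W^{1,6}\cap H^2$ and $X$ decays exponentially.

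\emph{Step 1: $\rho\equiv0$.} Suppose not. On the open set $\{\rho\ne0\}$ put $\va=\frac12\log|\rho|$ and write
\[
\pa_kX=(\pa_k\va+A_k)X,\qquad A_k=\Omega_{kj}\sigma_j,\quad \Omega_{kj}\in\C .
\]
By \eqref{bil}, $T_{jk}=\rho\,\Im\Omega_{kj}$, so the symmetric part $K$ of $\Omega$ is real. The Dirac equation gives $\pa_l\va+i\epsilon_{kjl}\Omega_{kj}=0$. Hence
\[
\Omega_{kj}=K_{kj}+\tfrac i2\epsilon_{kjl}\pa_l\va .
\]
The symmetry of $\pa_k\pa_lX$ reads $\pa_lA_k-\pa_kA_l+[A_k,A_l]=0$, that is,
\[
\epsilon_{qlk}\pa_l\Omega_{kn}=2i(\cof\Omega)_{qn}.
\]
Its imaginary part is the Gauss equation
\begin{equation}\label{gauss}
\mathcal G(\va):=(\Delta\va)I-\nabla^2\va+\nabla\va\otimes\nabla\va=4\cof K .
\end{equation}
Since $K,\nabla\va\in L^6_{loc}$, this implies $\va\in W^{2,3}_{loc}$. As $\det\cof K=(\det K)^2\ge0$, the matrix $\mathcal G(\va)$ is almost nowhere negative definite.

On the other hand, $\va_0=-\log(1+|x|^2)$ satisfies $\mathcal G(\va_0)=-4(1+|x|^2)^{-2}I$. By the decay of $\rho$, the function $v=\va-\va_0$ attains its maximum at some $x_0$ with $\rho(x_0)\neq0$. We use the Aleksandrov-Bony maximum principle (\cite{Li2}, \cite[\S9.1]{GT}) in the following form: if $v\in W^{2,3}_{loc}$ has a local maximum at $x_0\in\R^3$, then for every $\delta>0$ the inequalities
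\[
|x-x_0|\le\delta,\qquad|\nabla v|\le\delta,\qquad\nabla^2v\le\delta I
\]
hold on a set of positive measure. On that set $\mathcal G(\va)\le\mathcal G(\va_0)+C\delta I$, which is negative definite for small $\delta$. This is a contradiction.

\emph{Step 2.} Now $\det X\equiv0$. Suppose $w\ne0$. By \eqref{orth} there is a ball on which $\chi\ne0$. There $\chi'=h\chi$ with $h\in W^{1,6}_{loc}$, and $(\sigma\cdot\nabla h)\chi=0$. The solutions $z\in\C^3$ of $(\sigma\cdot z)\chi=0$ form the line spanned by
\[
Z=\big(\det(\chi,\sigma_j\chi)\big)_j=\big(\chi_1^2-\chi_2^2,\ i\chi_1^2+i\chi_2^2,\ -2\chi_1\chi_2\big),
\]
which satisfies $\sum Z_j^2=0$. Thus $\nabla h=c^2Z$ for some complex function $c$. Since $\det(\sigma_j\xi,\chi)+\det(\chi,\sigma_j\xi)=0$ for all $\xi\in\C^2$, formula \eqref{bil} reduces to
\[
2T_{jk}=\Re(Z_j\pa_kh)=\Re(cZ_j\,cZ_k).
\]
The real and imaginary parts of $cZ$ are orthogonal and have equal length. So this symmetric tensor vanishes only if $c=0$, and $h$ is constant on the ball.

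By Jerison's theorem \cite{Je}, an $H^1_{loc}$ solution of a Dirac equation in $\R^3$ with potential in $L^{7/2}_{loc}$ is zero if it vanishes on an open set. Hence $\chi'=h\chi$ on $\R^3$, which contradicts \eqref{orth}.
\end{proof}

\begin{Lem}\label{axial}
If $V\in L^6$ is invariant under the rotations about a line, then $\ker H_V=\{0\}$.
\end{Lem}

\begin{proof}
Use cylindrical coordinates $(\varrho,\vartheta,x_3)$ about that line. The operator $J_3=-i\pa_\vartheta+\frac12\Sigma_3$ has half-integer eigenvalues and commutes with $H_V$. We have
\[
H_V=\Big[-i\al_\varrho\Big(\pa_\varrho+\frac1{2\varrho}\Big)-i\al_3\pa_3+(a-V)\bt\Big]+\frac{\al_\vartheta}\varrho J_3 .
\]
The bracket is symmetric and anticommutes with $\al_\vartheta$. So, if $J_3u=ju$ and $u\in C_c^\infty$ vanishes near the axis, then $\Re(H_Vu,\al_\vartheta u)_2=j\int|u|^2/\varrho$. A line has zero capacity, so by density
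\[
\frac12\int\frac{|u|^2}\varrho\le|H_Vu|_2\,|u|_2
\]
for all $u\in H^1$ in any eigenspace of $J_3$.
\end{proof}

\section{Proof of the main results}\label{S4}

We treat in turn the nonzero frequencies, the static solutions, and their properties.

\subsection*{Part 1. Nonzero frequencies}

One compactness lemma removes both the cut-off and the coercive term.

\begin{Lem}\label{comp}
Let $|\om|<a$ and $\nu_n\to\nu\ge0$, with $(\om,\nu)\ne(0,0)$. Let either $\zeta_n\equiv1$, or $\zeta_n=\zeta_0(\cdot/R_n)$ with $R_n\to\infty$. Suppose that $u_n\ne0$ solves \eqref{cut} with parameters $\nu_n,\zeta_n$, and that $\cA_{\zeta_n}(u_n)\to c<\infty$. Then \eqref{sys} with parameter $\nu$ has a solution with $u\neq0$ and action at most $c$.
\end{Lem}

\begin{proof}
The functions $V_n=V_{\zeta_n,u_n}$ are bounded in $Y$. By \eqref{P}, the matrices $P_n=\zeta_n^{(p-2)/r}P(u_n)$ are bounded in $L^r$. By Lemma \ref{reg} we may put $t_n=\|u_n\|_{H^1}$ and $w_n=u_n/t_n$. Then
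\[
(H_0-\om)w_n=\big(\lm\zeta_nV_n\bt+\zeta_n^{2/r}P_n\big)w_n .
\]
Apply Lemma \ref{nonvan} with $h_n=\zeta_n^{2/r}$. After translations and along a subsequence, $w_n\wto w\ne0$, $V_n\wto V$ and $P_n\wto P_\infty$, while $\zeta_n$ tends locally uniformly to a constant $z\in(0,1]$. Hence
\begin{equation}\label{lim}
(H_0-\om)w=\big(\lm zV\bt+z^{2/r}P_\infty\big)w .
\end{equation}

If $t_n\to0$ along a subsequence, then $V=0$ and $P_\infty=0$. Thus $w=0$, which is false.

Suppose $t_n\to\infty$ along a subsequence. Since $\nu_nt_n^p\int\zeta_n^{p-2}|w_n|^p\le C$ and $w\ne0$, we must have $\nu=0$, and so $\om\ne0$. The part of $P_n$ that comes from $\nu_n|u_n|^{p-2}$ has $L^r$-norm $O(\nu_n^{1-1/r})$. Therefore the potential in \eqref{lim} is a real multiple of $\bt$. Moreover,
\[
\lm\zeta_ns(w_n)=t_n^{-2}(-\Delta+M^2)V_n,\qquad\kappa\int\zeta_n^{p-2}|s(w_n)|^{p/2}\le Ct_n^{-p}.
\]
As $\lm+\kappa>0$, it follows that $s(w)\equiv0$. This contradicts Lemma \ref{virial}.

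Hence we may assume $t_n\to t\in(0,\infty)$. Then $u_n\to u=tw$ in $L^q_{loc}$ for $q<6$, and $u$ solves \eqref{cut} with $\zeta\equiv z$. So $(zu,zV)$ solves \eqref{sys}. By weak lower semicontinuity and Fatou's lemma its action is at most $z^2c\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<|\om|\le\om_0<a$. For $\nu>0$, Lemma \ref{link} and Lemma \ref{comp} with $R_n\to\infty$ give a nontrivial solution of action at most $C_*$. Lemma \ref{comp} with $\zeta_n\equiv1$ and $\nu_n\downarrow0$ extends this to $\nu=0$. Applied once more, to a minimizing sequence of nontrivial solutions, it produces a ground state. Regularity and decay follow from Lemma \ref{reg}.
\end{proof}

\subsection*{Part 2. Static solutions}

From now on $F=0$ and $\lm=1$, so the action of a solution is $\frac14\|V\|_Y^2$. For $0\le\om<a$ put
\[
e(\om)=\inf\big\{\tfrac12\|V\|_Y^2:\ V\in Y,\ \Lambda(V)\le\om\big\}.
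\]
Since $N_\vs(-S_*\bt,0)\ne0$, some $H_{tS_*}$ has a kernel. Thus $e(\om)\le e(0)<\infty$. The map $V\mapsto H_V$ is continuous from $L^6$ in the norm resolvent sense, so $\Lambda$ is continuous. If $\Lambda(V)<a$, then $\pm\Lambda(V)$ are eigenvalues of $H_V$. The proof rests on three lemmas.

\begin{Lem}\label{min}
Let $V_n$ be bounded in $Y$ with $\Lambda(V_n)\to\om<a$. After translations, a subsequence converges weakly to some $V$ with $\Lambda(V)\le\om$. Consequently each $e(\om)$ is attained and positive, and $e(\om)\to e(0)$ as $\om\downarrow0$.
\end{Lem}

\begin{Lem}\label{mult}
Let $0<\om<a$ and let $V$ attain $e(\om)$. Then $\Lambda(V)=\om$. If $H_Vw=\om w$ and $|w|_2=1$, there is $c>0$ such that
\begin{equation}\label{first}
s(w)=c\,(-\Delta+M^2)V .
\end{equation}
Moreover, if $h\in C_c^\infty(\R^3,\R)$ and $h\bt w\perp\ker(H_V-\om)$, then
\begin{equation}\label{second}
\big((H_V-\om)^{-1}h\bt w,\,h\bt w\big)_2\le c\|h\|_Y^2 .
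\end{equation}
\end{Lem}

\begin{Lem}\label{bound}
There are $\om_1,c_0>0$ such that $c\ge c_0$ in Lemma \ref{mult} whenever $0<\om\le\om_1$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{min}]
Apply Lemma \ref{nonvan} to eigenfunctions of $H_{V_n}$ with eigenvalue $\Lambda(V_n)$, and pass to the limit in the equation. The other statements follow from the weak lower semicontinuity of the norm and from $\Lambda(0)=a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mult}]
By minimality and continuity,
\begin{equation}\label{ball}
\Lambda(V')\ge\om\qquad\text{whenever }\|V'\|_Y\le\|V\|_Y .
\end{equation}
In particular $\Lambda(V)=\om$. If $\langle V,h\rangle_Y<0$ and $t>0$ is small, then
\[
\om^2\le|H_{V+th}w|_2^2=\om^2-2t\om\int hs(w)+O(t^2).
\]
So the functional $h\mapsto\int hs(w)$ is nonpositive on the half-space $\langle V,h\rangle_Y<0$. This gives \eqref{first} with $c\ge0$, and $c>0$ by Lemma \ref{virial}.

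Now let $h\bt w\perp\ker(H_V-\om)$. Then $\langle V,h\rangle_Y=0$ by \eqref{first}, and we can solve $(H_V-\om)\xi=h\bt w$. Put
\[
\theta=\|h\|_Y^2/\|V\|_Y^2,\qquad V_t=(1-\theta t^2)V+th,\qquad w_t=w+t\xi .
\]
For small $t$ we have $\|V_t\|_Y\le\|V\|_Y$, and
\[
(H_{V_t}-\om)w_t=t^2(\theta V\bt w-h\bt\xi)+O(t^3)\quad\text{in }L^2 .
\]
By \eqref{ball},
\begin{align*}
0\le|H_{V_t}w_t|_2^2-\om^2|w_t|_2^2&=|(H_{V_t}-\om)w_t|_2^2+2\om\big((H_{V_t}-\om)w_t,w_t\big)_2\\
&=2\om t^2\big(\theta c\|V\|_Y^2-(\xi,h\bt w)_2\big)+O(t^3).
\end{align*}
This is \eqref{second}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $\om_n\downarrow0$, with $V_n,w_n,c_n$ as in Lemma \ref{mult}. By Lemma \ref{min} we may assume $V_n\wto V$ with $\Lambda(V)=0$. Then $\|V\|_Y^2\ge2e(0)\ge\|V_n\|_Y^2$. So $V_n\to V$ strongly in $Y$, and $V$ attains $e(0)$.

Choose $\delta>0$ so that $0$ is the only point of the spectrum of $H_V$ in $[-\delta,\delta]$. The spectral projections $\Pi_n$ of $H_{V_n}$ for this interval converge in norm to the projection $\Pi$ onto $\ker H_V$, whose rank we call $k$. Also
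\[
(H_{V_n}-\om_n)^{-1}(1-\Pi_n)\longrightarrow\cR:=H_V^{-1}(1-\Pi)
\]
in norm. Along a subsequence, $w_n\to w\in\ker H_V$ in $L^2$, with $|w|_2=1$. The spinors $\Ga w_n$ and $\cC w_n$ are eigenfunctions for $-\om_n\ne\om_n$. Hence $w$ is orthogonal to $\Ga w$ and $\cC w$.

Suppose now that $c_n\to0$. Then $s(w)\equiv0$ by \eqref{first}, and therefore $\tr T=-(a-V)s(w)=0$. In view of Lemma \ref{rigid}, we reach a contradiction once we show that the symmetric part of $T$ vanishes. Consider the quadratic form
\[
q(h)=(\cR h\bt w,h\bt w)_2,\qquad h\in C_c^\infty(\R^3,\R).
\]
It is not positive definite on any subspace of dimension $2k+1$. Indeed, such a subspace contains unit vectors $h_n$ with $\Pi_n(h_n\bt w_n)=0$. By \eqref{second}, a limit point $h$ of these satisfies $q(h)\le0$.

Fix a unit vector $\mathbf n$ and a real $\eta\in C_c^\infty$, and let $h_\tau=\eta\cos(\tau\mathbf n\cdot x)$. We claim that
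\begin{equation}\label{hf}
\lim_{\tau\to\infty}\tau^2q(h_\tau)=\int\eta^2\,T(\mathbf n,\mathbf n).
\end{equation}
Let $\Theta=i(\al\cdot\mathbf n)\bt$, which is a Hermitian involution. Put
\[
g=\eta\Theta w,\qquad\xi=\tau^{-1}\sin(\tau\mathbf n\cdot x)\,g,\qquad f=\tau^{-1}\sin(\tau\mathbf n\cdot x)\,H_Vg .
\]
Then $h_\tau\bt w=H_V\xi-f$, so
\[
q(h_\tau)=(\xi,H_V\xi)_2-2\Re\big((1-\Pi)\xi,f\big)_2+(\cR f,f)_2 .
\]
Since $\Re(\Theta w\cdot\bt w)=0$ pointwise, the first term equals $\Re(\xi,f)_2$. The functions $\tau\xi$ and $\tau f$ tend weakly to $0$ in $L^2$ and are supported in a fixed compact set. As $\Pi$ has finite rank and $\cR$ maps $L^2$ into $H^1$, both $(\Pi\xi,f)_2$ and $(\cR f,f)_2$ are $o(\tau^{-2})$. Hence
\[
\tau^2q(h_\tau)\to-\tfrac12(H_Vg,g)_2 .
\]
The matrix $\Theta$ anticommutes with $\bt$ and $\al\cdot\mathbf n$, and commutes with $\al\cdot m$ for $m\perp\mathbf n$. Therefore
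\[
(H_Vg,g)_2=\int\eta^2\big(\tr T-2T(\mathbf n,\mathbf n)-(a-V)s(w)\big)=-2\int\eta^2\,T(\mathbf n,\mathbf n),
\]
which proves \eqref{hf}.

If $T(\mathbf n,\mathbf n)>0$ on a set of positive measure, there are $2k+1$ functions $\eta_j$ with disjoint supports and $\int\eta_j^2T(\mathbf n,\mathbf n)>0$. By \eqref{hf}, for large $\tau$ the form $q$ is positive definite on the span of the $\eta_j\cos(\tau\mathbf n\cdot x)$. This is impossible. So $T(\mathbf n,\mathbf n)\le0$ almost everywhere, for every $\mathbf n$. Since $\tr T=0$, the symmetric part of $T$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, part 1]
Take $\om_n\downarrow0$ and the limits $V,w$ constructed at the beginning of the last proof. The $c_n$ are bounded below by Lemma \ref{bound}. They are bounded above because $c_n\|V_n\|_Y^2=\int V_ns(w_n)\le C$. If $c$ is a limit point, \eqref{first} shows that $(c^{-1/2}w,V)$ solves \eqref{sys} with $\om=0$. Its action is $e(0)/2$. Any nontrivial solution $(u',V')$ with $\om=0$ has $\Lambda(V')=0$, and so has action at least $e(0)/2$. Thus we have a ground state. The other frequencies are covered by Theorem \ref{T1}.
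\end{proof}

\subsection*{Part 3. Loss of symmetry and saturation of the energy}

\begin{proof}[Proof of Theorem \ref{T2}, parts 2 and 3]
The first statement of part 2 is Lemma \ref{axial}. Suppose there are ground states with frequencies $\om_n\to0$ whose meson fields $V_n$ are symmetric about lines $\ell_n$. By Theorem \ref{T1} the $V_n$ are bounded in $Y$, and $\Lambda(V_n)\le|\om_n|$. By Lemma \ref{min} we may assume, after translations, that $V_n\wto V$ with $\Lambda(V)=0$. If a subsequence of the lines stays at bounded distance from the origin, then $V$ is axially symmetric, against Lemma \ref{axial}. Otherwise $V$ is invariant under the translations in some direction. Then $V=0$, against $\Lambda(V)=0$. This proves part 2.

For part 3, note that $\mathcal E(Q)\le e(0)$. When $Q$ is large, Lemma \ref{min} yields a minimizer $V$ of \eqref{bag}, and $\om:=\Lambda(V)\le e(0)/Q\le\om_1$. Suppose $\om>0$. Then $V$ attains $e(\om)$. With $w$ and $c$ as in Lemma \ref{mult},
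\[
\Lambda\big((1+t)V\big)\le|H_{(1+t)V}w|_2=\om-tc\|V\|_Y^2+O(t^2).
\]
Minimality, for both signs of $t$, forces $Qc=1$. For $Q>1/c_0$ this contradicts Lemma \ref{bound}. Hence $\Lambda(V)=0$ and $\mathcal E(Q)=e(0)$ for all large $Q$.

Finally, let $(u,V)$ be the static ground state constructed in Part 2. Its meson field attains $e(0)$, and $u\perp\Ga u$. Since $\Ga$ anticommutes with $H_V$ and $\bt$, the pair $(e^{t\Ga}u,V)$ is again a static ground state; this is an instance of the $SU(1,1)$ symmetry of the system \cite{BC}. Its charge $\cosh(2t)|u|_2^2$ takes every value $Q\ge|u|_2^2$.
\end{proof}

\end{document}
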